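\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}

\begin{document}

\title[A short proof of square-integrability]
{A short proof of square-integrability for solutions of the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ammann, Dahl, and Humbert proved that a bounded positive solution of the
Yamabe equation on $\mH_c^{k+1}\times\mS^{n-k-1}$ which lies in
$L^{2n/(n-2)}$ also lies in $L^2$, provided that $|c|\leq 1$ and
$2k|c|<n(n-k-2)$. We obtain this theorem by testing the equation once, with
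a cut-off function built from the solution. Boundedness is not needed, and
the geometry enters only through completeness and a Poincar\'e inequality.
The method also yields the exact range of parameters for which the
conclusion holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of Ammann, Dahl, and
Humbert in \cite{ADHsq}. The theorem concerns the products
$\mM_c^{n,k}=\mH_c^{k+1}\times\mS^{n-k-1}$ of a hyperbolic or Euclidean
space with a round sphere, where $0\leq k\leq n-3$ and $|c|\leq 1$. It says
that if $2k|c|<n(n-k-2)$, then bounded positive solutions of the Yamabe
equation which belong to $L^p$, $p=2n/(n-2)$, belong to $L^2$. As in
\cite{ADHsq} we call this conclusion the $L^p$-$L^2$-implication.

Interest in the implication comes from the surgery formula of
\cite{ADHsurg}. If $N$ arises from a compact $n$-manifold $M$ by a surgery
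of dimension $k\leq n-3$, then their smooth Yamabe invariants are related by
\[
\sigma(N)\geq\min\{\sigma(M),\Lambda_{n,k}\}.
\]
The constant $\Lambda_{n,k}>0$ is defined through $L^p$-solutions on the
spaces $\mM_c^{n,k}$. Once these solutions are known to be
square-integrable, $\Lambda_{n,k}$ can be compared with conformal Yamabe
constants, see Section~\ref{sec.surgery}.

The proof in \cite{ADHsq} has five steps. Elliptic estimates and a limiting
argument show that the solution $u$ tends to zero at infinity. A second
order differential inequality is then derived for the $L^2$-norm of $u$ over
the level sets of the radial coordinate. A Riccati argument shows that this
norm either grows or decays exponentially, and growth is excluded by
H\"older's inequality.

We replace all of this by one test function. Let $r$ be the distance to a
point. We multiply the equation by $\eta^2u$, where
\[
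\eta=\min\bigl\{1,\,(R-r)_+\,u^{2/(n-2)}\bigr\}.
\]
The error caused by this cut-off is at most a fixed fraction of the
Dirichlet energy of $\eta u$ plus a multiple of $\int u^p$. The Poincar\'e
inequality then bounds $\|\eta u\|_{L^2}$ independently of $R$, and the
theorem follows. The complete proof consists of formula~\eqref{delta},
Lemma~\ref{poincare}, and the three steps in Section~\ref{sec.main}. It uses
no elliptic estimates, no differential inequalities, and no information on
$u$ at infinity besides $u\in L^p$.

The ingredients are classical. The Poincar\'e inequality is due to McKean
\cite{McKean}, and the identity in Step~\ref{step1} is the one behind
Agmon's estimates \cite{Agmon}. Testing with a power of $u$ times a cut-off
function is the method of Yau's $L^p$-Liouville theorem \cite{Yau}, see
\cite{BLV} for a recent account of such theorems. Truncated powers were used
by Trudinger \cite{Trudinger} and by Brezis and Kato \cite{BK} to raise the
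exponent of integrability. Here we truncate in order to lower it, and we
merge the truncation with the spatial cut-off. The factor
$1-4/n^2=4(p-1)/p^2$ which appears below is familiar from the $L^p$-spectrum
of hyperbolic space \cite{DST}. For the Dirac operator on $\mM_c^{n,k}$,
Ammann and Gro\ss e \cite{AGspec} proved $L^q$-invertibility under a
condition of the same type, and they use it in \cite{AGrel} to study the
spinorial Yamabe equation. No $L^q$-spectral theory is needed here.

Section~\ref{sec.sharp} is a complement to the proof. There we show that the
implication holds precisely when $k\leq n-4$, or when $k=n-3$ and
$(n-3)(5n-6)c^2\leq 2n^2$. Outside the range of the main theorem, the case
$k=n-3$, $|c|=1$ had been treated before through the conformal equivalence
with $\mS^n\setminus\mS^{n-3}$. Counterexamples for $n\geq 7$ are given in
\cite[Proposition~4.1]{ADHsq}, and the case $n=6$ is handled in
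\cite[Appendix~B]{ADHlow} by removing the singularity.

\section{Preliminaries and Notation}

\subsection{The model spaces}

Let $0\leq k\leq n-3$ and $c\in[-1,1]$. We realize the simply connected
space $\mH_c^{k+1}$ of curvature $-c^2$ in horospherical coordinates, as
$\mR\times\mR^k$ with the metric $dt^2+e^{2ct}|dx|^2$. For $c=0$ this is
Euclidean space. The Riemannian product with the unit sphere,
\[
\mM_c^{n,k}:=\mH_c^{k+1}\times\mS^{n-k-1},
\]
is complete and connected, and its scalar curvature is
\[
s=(n-k-1)(n-k-2)-c^2k(k+1).
\]
Unless a domain is indicated, integrals are taken over $\mM_c^{n,k}$ with
its Riemannian measure. We write $\|\cdot\|_q$ for the $L^q$-norm and $r$
for the distance to a fixed point.

\subsection{The Yamabe equation}

Put $a:=4(n-1)/(n-2)$ and $p:=2n/(n-2)$, and let $\Delta$ be the
non-negative Laplacian. The Yamabe equation with constant $\mu\in\mR$ is
\begin{equation}\label{yamabe}
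a\Delta u+su=\mu u^{p-1}.
\end{equation}

\subsection{The numbers $m$, $\lambda$, and $\delta$}

We set
\[
m:=\frac sa,\qquad
\lambda:=\frac{k^2c^2}{4},\qquad
\delta:=m+\Bigl(1-\frac4{n^2}\Bigr)\lambda,
\]
and we abbreviate $\ell:=n-k-2\geq 1$. From
$(n-2)(\ell+1)=(n-1)\ell+k$ and $(n-2)(k+1)=(n-1)k+\ell$ we get
\[
4m=\frac{n-2}{n-1}\bigl(\ell(\ell+1)-c^2k(k+1)\bigr)
=\ell^2-k^2c^2+(1-c^2)\frac{k\ell}{n-1}.
\]
Hence $m+\lambda\geq\ell^2/4$, as was also computed in \cite{ADHsq}, and
\begin{equation}\label{delta}
4\delta=\ell^2-\Bigl(\frac{2kc}{n}\Bigr)^2+(1-c^2)\frac{k\ell}{n-1}.
\end{equation}

\subsection{The Poincar\'e inequality}

\begin{lemma}\label{poincare}
Every compactly supported Lipschitz function $w$ on $\mM_c^{n,k}$ satisfies
$\lambda\|w\|_2^2\leq\|dw\|_2^2$.
\end{lemma}

\begin{proof}
The volume element depends on $t$ only through the factor $e^{kct}$.
Integrating by parts in $t$ we find $kc\int w^2=-2\int w\,\partial_tw$. Thus
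$k|c|\,\|w\|_2^2\leq 2\|w\|_2\|dw\|_2$.
\end{proof}

\section{Main Theorem}\label{sec.main}

The following is \cite[Theorem~3.1]{ADHsq}, without the hypothesis
$u\in L^\infty$.

\begin{theorem}\label{main}
Let $c\in[-1,1]$ and suppose that
\begin{equation}\label{assumption}
2k|c|<n(n-k-2).
\end{equation}
Then every positive $C^2$ solution $u\in L^p(\mM_c^{n,k})$ of
\eqref{yamabe} belongs to $L^2(\mM_c^{n,k})$.
\end{theorem}

Condition~\eqref{assumption} is automatic if $k\leq n-4$ or $n\leq 5$. By
\eqref{delta} it implies $\delta>0$, and this is the only way in which it is
used.

\begin{proof}
We proceed in three steps.

\begin{step}\label{step1}
If $\eta$ is Lipschitz with compact support and $w:=\eta u$, then
\begin{equation}\label{identity}
\|dw\|_2^2+m\|w\|_2^2=\frac{\mu}{a}\int\eta^2u^p+\int u^2|d\eta|^2.
\end{equation}
\end{step}

Multiply \eqref{yamabe} by $\eta^2u/a$, integrate by parts, and use
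$\langle du,d(\eta^2u)\rangle=|dw|^2-u^2|d\eta|^2$.

\begin{step}\label{step2}
Let $\chi\geq 0$ be Lipschitz with compact support, and put
\[
\eta:=\min\bigl\{1,\chi u^{2/(n-2)}\bigr\},\qquad w:=\eta u.
\]
Then almost everywhere
\begin{equation}\label{key}
u|d\eta|\leq\frac2n|dw|+u^{p/2}|d\chi|.
\end{equation}
\end{step}

The function $\eta$ is Lipschitz with compact support. Where $\eta=1$ it is
maximal, so $d\eta=0$ almost everywhere on this set. On the open set
$\{\eta<1\}$ we have $\eta=\chi u^{2/(n-2)}$ and
$w=\chi u^{n/(n-2)}=\chi u^{p/2}$. Therefore
\[
u\,d\eta=\frac{2}{n-2}\,\eta\,du+u^{p/2}d\chi,
\qquad
dw=\frac{n}{n-2}\,\eta\,du+u^{p/2}d\chi.
\]
Eliminating $du$ gives $u\,d\eta=\frac2n\,dw+\frac{n-2}{n}u^{p/2}d\chi$, and
\eqref{key} follows.

\begin{step}\label{step3}
Conclusion.
\end{step}

As $\delta>0$, we can fix $\theta\in(4/n^2,1)$ such that
$\gamma:=m+(1-\theta)\lambda>0$. For $R>0$ we apply Step~\ref{step2} with
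$\chi:=\max\{R-r,0\}$. This function has compact support by completeness,
and $|d\chi|\leq 1$. By \eqref{key} and Young's inequality,
\[
u^2|d\eta|^2\leq\theta|dw|^2+Cu^p,
\]
where $C$ depends only on $n$ and $\theta$. Lemma~\ref{poincare} and
\eqref{identity} now give
\[
\gamma\int\eta^2u^2
\leq(1-\theta)\|dw\|_2^2+m\|w\|_2^2
\leq\Bigl(\frac{|\mu|}{a}+C\Bigr)\int u^p.
\]
The right hand side is finite and independent of $R$. Since $u>0$, the
functions $\eta$ increase to $1$ as $R\to\infty$. By monotone convergence
$u\in L^2$.
\end{proof}

\begin{remark}
The proof applies on every complete connected Riemannian manifold on which
the inequality of Lemma~\ref{poincare} holds with some $\lambda\geq 0$. Let
$q>2$ and $m,K\in\mR$, and let $u\in L^q$ be a positive $C^2$ function with
$\Delta u+mu\leq Ku^{q-1}$. If $m+4(q-1)\lambda/q^2>0$, then $u\in L^2$. One
takes $\eta=\min\{1,\chi u^{q/2-1}\}$, replaces $2/n$ by $1-2/q$, and reads
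\eqref{identity} as an inequality.
\end{remark}

\section{The borderline case and counterexamples for $k=n-3$}
\label{sec.sharp}

The proof above works whenever $\delta>0$. By \eqref{delta} this is the case
if $k\leq n-4$ or $kc=0$. For $k=n-3$, formula~\eqref{delta} becomes
\[
4\delta=\frac{n-2}{n^2(n-1)}\bigl(2n^2-(n-3)(5n-6)c^2\bigr).
\]
In particular $\delta\geq 0$ for all $|c|\leq 1$ if $n\leq 6$. The next two
propositions show that the $L^p$-$L^2$-implication holds if and only if
$\delta\geq 0$.

\begin{proposition}\label{border}
If $\delta=0$, then every positive $C^2$ solution $u\in L^p(\mM_c^{n,k})$ of
\eqref{yamabe} belongs to $L^2(\mM_c^{n,k})$.
\end{proposition}

\begin{proof}
Note that $\lambda>0$. For integers $j\geq 1$ let $\eta_j$ and $w_j$ be the
functions obtained in Step~\ref{step2} from $\chi_j:=\max\{j-r/j,0\}$. We
have $\chi_j\leq j$ and $|d\chi_j|\leq 1/j$, and the sets
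$E_j:=\{\eta_j=1\}$ increase to the whole space. Almost everywhere on $E_j$
we have $d\eta_j=0$ and $dw_j=du$. Using \eqref{key} only outside $E_j$, we
obtain from \eqref{identity} and the Cauchy-Schwarz inequality that
\begin{equation}\label{refined}
\Bigl(1-\frac4{n^2}\Bigr)\|dw_j\|_2^2+m\|w_j\|_2^2
+\frac4{n^2}\int_{E_j}|du|^2
\leq C\Bigl(1+\frac{\|dw_j\|_2}{j}\Bigr),
\end{equation}
with $C$ independent of $j$.

Since $w_j\leq ju^{p/2}$, the numbers $\|w_j\|_2/j$ are bounded. Dividing
\eqref{refined} by $j^2$ shows that the numbers $\|dw_j\|_2/j$ are bounded
too, and hence so is the right hand side of \eqref{refined}. By
Lemma~\ref{poincare} the sum of the first two terms on the left is at least
$\delta\|w_j\|_2^2=0$. It follows that $du\in L^2$.

Finally, \eqref{key} gives
\[
|dw_j|\leq|du|+u|d\eta_j|\leq|du|+\frac2n|dw_j|+u^{p/2},
\]
so $\|dw_j\|_2$ is bounded. As $\lambda>0$, Lemma~\ref{poincare} bounds
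$\|w_j\|_2$, and $u\in L^2$ by monotone convergence.
\end{proof}

\begin{proposition}
If $\delta<0$, then \eqref{yamabe} with $\mu=0$ has a smooth positive
solution which lies in $L^\infty(\mM_c^{n,k})\cap L^p(\mM_c^{n,k})$ but not
in $L^2(\mM_c^{n,k})$.
\end{proposition}

\begin{proof}
The example is a classical spherical function on the hyperbolic factor. We
have $kc\neq 0$, and we may assume that $c>0$. The inequality $\delta<0$
says that $m+\lambda<k^2c^2/n^2$. Since $m+\lambda>0$, the number
$\beta:=k/2-\sqrt{m+\lambda}/c$ satisfies
\[
\frac kp<\beta<\frac k2,\qquad c^2\beta(k-\beta)=-m.
\]
On functions of $t$ we have $\Delta=-\partial_t^2-kc\,\partial_t$, so
$e^{-\beta ct}$ solves $\Delta u+mu=0$. Let
$(\tau,\vartheta)\in(0,\infty)\times\mS^k$ be polar coordinates on
$\mH_c^{k+1}$ around the point $(t,x)=(0,0)$. Then
$e^{ct}=\cosh c\tau-\langle\vartheta,\omega\rangle\sinh c\tau$, where
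$\omega\in\mS^k$ is the direction of $-\partial_t$ at this point. Averaging
over rotations we obtain the smooth positive solution
\[
u:=\int_{\mS^k}
\bigl(\cosh c\tau-\langle\vartheta,\omega\rangle\sinh c\tau\bigr)^{-\beta}
\,d\omega,
\]
which we regard as a function on $\mM_c^{n,k}$.

The expression in parentheses lies between
$(1-\langle\vartheta,\omega\rangle)\sinh c\tau$ and $e^{c\tau}$. Moreover,
$(1-\langle\vartheta,\omega\rangle)^{-\beta}$ is integrable over $\mS^k$
because $2\beta<k$. Hence $u$ is comparable to $e^{-\beta c\tau}$ for
$\tau\geq 1$, and in particular it is bounded. In the same region the volume
density is comparable to $e^{kc\tau}$. Thus $u\in L^q$ for a finite $q$ if
and only if $q\beta>k$, which holds for $q=p$ and fails for $q=2$.
\end{proof}

\section{Consequences for the surgery formula}\label{sec.surgery}

We recover the estimate for which the $L^p$-$L^2$-implication was designed.
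The conformal Yamabe constant of the model space is
\[
\mu(\mM_c^{n,k}):=\inf_w\frac{a\|dw\|_2^2+s\|w\|_2^2}{\|w\|_p^2},
\]
where $w\not\equiv 0$ ranges over the smooth, or equivalently the Lipschitz,
functions with compact support. It is non-negative by Lemma~\ref{poincare},
since $m+\lambda>0$. The number $\Lambda_{n,k}$ is the infimum of the
constants $\mu$ in \eqref{yamabe} over a certain class of non-negative $C^2$
solutions on the spaces $\mM_c^{n,k}$, $|c|\leq 1$, all of which satisfy
$0<\|u\|_p\leq 1$, see \cite[Section~2]{ADHsq}.

\begin{corollary}[\cite{ADHsq,ADHlow}]
Let $0\leq k\leq n-3$. If $k\leq n-4$ or $n\leq 6$, then
\[
\Lambda_{n,k}\geq\inf_{c\in[-1,1]}\mu(\mM_c^{n,k}).
\]
\end{corollary}

\begin{proof}
Let $u$ be one of the solutions just mentioned. It is positive by the strong
maximum principle. Since $\delta\geq 0$, the proof of Theorem~\ref{main} and
Proposition~\ref{border} show that $u\in L^2$. Identity~\eqref{identity}
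with $\eta:=\max\{1-r/R,0\}$ yields
\[
\mu(\mM_c^{n,k})\,\|\eta u\|_p^2
\leq\mu\int\eta^2u^p+\frac{a}{R^2}\|u\|_2^2.
\]
Letting $R\to\infty$ we get $0\leq\mu(\mM_c^{n,k})\leq\mu\|u\|_p^{p-2}$. As
$0<\|u\|_p\leq 1$, this implies $\mu\geq\mu(\mM_c^{n,k})$.
\end{proof}

Explicit lower bounds for this infimum, and their topological applications,
can be found in \cite[Sections~5 and~6]{ADHsq} and in \cite{ADHlow}.

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order
elliptic equations}, Mathematical Notes 29, Princeton University Press,
1982.

\bibitem{ADHsurg}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Smooth Yamabe invariant and
surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{ADHsq}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Square-integrability of solutions
of the Yamabe equation}, Comm. Anal. Geom. \textbf{21} (2013), 891--916.
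Numbering follows arXiv:1111.2780.

\bibitem{ADHlow}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Low-dimensional surgery and the
Yamabe invariant}, J. Math. Soc. Japan \textbf{67} (2015), 159--182.
Numbering follows arXiv:1204.1197.

\bibitem{AGspec}
B.~Ammann and N.~Gro\ss e, \emph{$L^p$-spectrum of the Dirac operator on
products with hyperbolic spaces}, Calc. Var. Partial Differential Equations
\textbf{55} (2016).

\bibitem{AGrel}
B.~Ammann and N.~Gro\ss e, \emph{Relations between threshold constants for
Yamabe type bordism invariants}, J. Geom. Anal. \textbf{26} (2016),
arXiv:1502.05232.

\bibitem{BLV}
A.~Bisterzo, S.~Lincastri, and G.~Veronelli, \emph{$L^p$-Liouville
properties and realizations of Schr\"odinger operators on incomplete
Riemannian manifolds}, preprint, 2026, arXiv:2610.29514.

\bibitem{BK}
H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with
singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979),
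137--151.

\bibitem{DST}
E.~B. Davies, B.~Simon, and M.~Taylor, \emph{$L^p$ spectral theory of
Kleinian groups}, J. Funct. Anal. \textbf{78} (1988), 116--136.

\bibitem{McKean}
H.~P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold
of negative curvature}, J. Differential Geom. \textbf{4} (1970), 359--366.

\bibitem{Trudinger}
N.~S. Trudinger, \emph{Remarks concerning the conformal deformation of
Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa
\textbf{22} (1968), 265--274.

\bibitem{Yau}
S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian
manifold and their applications to geometry}, Indiana Univ. Math. J.
\textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
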